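\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,framed}
\usepackage[inline]{enumitem}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\newtheorem{setup}{Setup}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\eps}{\varepsilon}

\title{Decomposing Persistence Modules with Small Summands in Matrix Multiplication Time, with Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
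\maketitle

\begin{abstract}
A one-parameter persistence module can be decomposed in matrix multiplication time $O(n^\omega)$. For several parameters the known bounds are $O(n^{2\omega+1})$ for distinctly graded presentations and $O(n^3)$ for interval decomposable modules. We show that matrix multiplication time suffices over every poset, as long as the indecomposable summands are small. Suppose that a module over a fixed finite field has a presentation of size $n$, and that each indecomposable summand has at most $k$ generators and relations in total, with at most $\mu\le k$ of either kind in one grade. We compute its decomposition deterministically in time $\mu^{O(1)}(n^\omega+n^2k^{2\omega-2}\log n)$. The summands need not be intervals, and grades may repeat freely across summands. The problem is as hard as matrix multiplication already for $k=2$. For modules given by their structure maps we also handle summands of any size and bounded pointwise dimension. In particular, for each fixed $d$, interval decomposability over a finite interval of $\Z^d$ can be decided at the cost of one matrix multiplication per point, up to logarithmic factors.
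\end{abstract}

\section{Introduction}

Persistent homology owes much of its use in data analysis to two facts about persistence modules over $\Z$. Such a module splits into interval modules, and the splitting is cheap to find: the barcode of a filtration with $n$ simplices can be computed in the time $O(n^\omega)$ needed to multiply two $n\times n$ matrices \cite{MMS}.

Over $\Z^d$ with $d\ge2$ the first fact fails, and the classification of indecomposables is a wild problem \cite{CZ}. A finitely presented module still has a unique decomposition into indecomposables. Every additive invariant, such as the generalized rank invariant \cite{KM}, can be read off from the summands. It is therefore natural to ask how much of the second fact survives.

One line of work looks only for intervals. Asashiba et al.\ \cite{ABENY} decide interval decomposability by testing exponentially many candidates. For a bifiltration with at most $t$ simplices and grid points, Dey, Kim and M\'emoli \cite{DKM} use generalized ranks to find the barcode of an interval decomposable module in $O(t^{\omega+2})$ time, and to decide interval decomposability in $O(t^{3\omega+2})$ time. They ask for faster algorithms and about more than two parameters. Dey, Jendrysiak and Kerber \cite{DJK} reach $O(n^3)$ for interval decomposable modules with a minimal presentation of size $n$.

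A second line allows arbitrary summands. Over a fixed finite field, polynomial time is known from computational algebra \cite{Ronyai,CIK}. That method starts from the endomorphism algebra, which is the solution space of a system in about $n^2$ unknowns. Dey and Xin \cite{DX} gave an $O(n^{2\omega+1})$ matrix reduction for presentations with distinct grades. The algorithm of \cite{DJK} accepts repeated grades, at a cost exponential in the number of relations that share a grade. Dey and Lavrenko \cite{DL} recently removed this exponential cost by a reduction to the distinctly graded case.

The authors of \cite{DJK} expect the modules met in practice to consist mainly of small indecomposables. However, we know of no subcubic bound in the literature even for the class of modules whose summands all have bounded size.

\paragraph{Contributions.}
We prove that such modules can be decomposed as fast as matrices can be multiplied. Let $k$ bound the number of generators and relations of an indecomposable summand. Let $\mu\le k$ bound the number of generators, and of relations, that \emph{one} such summand has in one grade. All algorithms below are deterministic and work over any fixed finite field.

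\begin{enumerate}
\item A presentation of size $n$ over any poset can be decomposed in time
\[\mu^{O(1)}\bigl(n^\omega+n^2k^{2\omega-2}\log n\bigr)\ \le\ k^{O(1)}n^\omega\]
(Theorem \ref{thm:main}). The presentation need not be minimal, and $k$ and $\mu$ need not be known. For bounded $\mu$ and $\omega=2.372$, the time is $O(n^\omega)$ if $k\le n^{0.135}$, subcubic if $k\le n^{0.36}$, and $O(n^{2\omega}\log n)$ for every $k$.

\item The problem is as hard as matrix multiplication, even over $\Z^2$ with $k=2$ (Proposition \ref{prop:lower}).

\item Suppose that a module is given by $m$ structure maps of size at most $n$, and that its summands, of any size, have pointwise dimension at most $w$. It can be decomposed in time $w^{O(1)}(mn^\omega\log 2m+m^\omega n^2)$, and in time $O(mn^\omega\log 2m)$ if $w=1$ (Theorem \ref{thm:thick}). This gives a test for interval decomposability with any fixed number of parameters (Corollary \ref{cor:interval}).
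\end{enumerate}

Both algorithms come from one result on the stabilizer of a subspace in a matrix algebra (Theorem \ref{thm:stab}). As in \cite{DX,DJK}, we maintain a decomposition of a truncated object and clear entries using maps between its summands. The order of the reduction and its elementary steps come from Belitskii's algorithm \cite{Belitskii,Sergeichuk}. That algorithm is formulated over algebraically closed fields; Qiao and Sun \cite{QS} note that its complexity does not seem to have been analyzed and that its extension to finite fields is unclear. We organize the work by a two-dimensional block recursion in the manner of Valiant \cite{Valiant}.

Two difficulties require new arguments. First, many isomorphic summands can leave the recursion with no balanced cut (Lemmas \ref{lem:trim} and \ref{lem:rounds}). Second, eigenvalues may lie outside the field, and adjoining all of them can require a degree exponential in $k$ (Lemmas \ref{lem:descent} and \ref{lem:simple}).

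\section{Preliminaries}

In \S\ref{sec:pres} we recall presentations and define the parameters $k$ and $\mu$. In \S\ref{sec:idem} we collect facts about idempotents, and in \S\ref{sec:tools} the known algorithms that we use.

\subsection{Persistence modules and their presentations}\label{sec:pres}

Fix a finite field $\F$. Fix also a real number $\omega\le 3$ strictly larger than the exponent of matrix multiplication over $\F$, for instance $\omega=2.372$ \cite{ADVXXZ}. In particular $\omega>2$. Operations in $\F$, operations on indices and comparisons of grades have unit cost.

For a poset $P$, a \textbf{$P$-module} is a functor from $P$ to finite dimensional $\F$-vector spaces. A \textbf{presentation} is a matrix $A$ whose rows (generators) have grades $g_i\in P$ and whose columns (relations) have grades $h_j\in P$, with $A_{ij}=0$ unless $g_i\le h_j$. It describes a morphism of free modules and presents the cokernel. Its \textbf{size} is the number of rows plus the number of columns.

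A pair $(Q_0,Q_1)$ of square matrices is \textbf{graded} if $(Q_0)_{ii'}=0$ unless $g_i\le g_{i'}$, and $(Q_1)_{jj'}=0$ unless $h_j\le h_{j'}$. An invertible graded pair changes $A$ into the isomorphic presentation $Q_0^{-1}AQ_1$. We call a presentation \textbf{trivial} if it has one column and no row, or if it is a nonzero $1\times1$ matrix whose two grades agree.

The following facts are standard \cite{ARS,DX}. Every presentation of $M$ is isomorphic to the direct sum of a \textbf{minimal} presentation and trivial ones. The minimal presentation is determined by $M$ up to isomorphism, and it is additive in $M$.

\begin{definition}\label{def:kmu}
Let $k\ge 2$ and $1\le\mu\le k$. A finitely presented module is \textbf{$(k,\mu)$-bounded} if the minimal presentation of each indecomposable summand has size at most $k$, and has at most $\mu$ rows and at most $\mu$ columns of any one grade.
\end{definition}

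\subsection{Idempotents}\label{sec:idem}

Let $V$ be a finite dimensional space over a finite field $F$, and let $\Lambda\subseteq\End(V)$ be a subalgebra. All subalgebras contain the identity. A \textbf{complete set} for $\Lambda$ is a family of primitive orthogonal idempotents with sum $1$. The endomorphism ring of a simple $\Lambda$-module $S$ is a finite field, and we call its degree over $F$ the \textbf{degree} of $S$. We use the following facts \cite{DK}.
\begin{enumerate}[label=(A\arabic*),itemsep=0em]
\item Any family of orthogonal idempotents with sum $1$ can be refined to a complete set. Any two complete sets are conjugate by a unit, up to order. An idempotent $e$ is primitive if and only if $e\Lambda e$ is local.
\item A primitive idempotent is nonzero on exactly one simple module, up to isomorphism. Two primitive idempotents $e,e'$ have the same simple module if and only if they are \textbf{equivalent}, meaning that $e=uv$ and $e'=vu$ for some $u\in e\Lambda e'$, $v\in e'\Lambda e$. If $S$ has degree $\delta$ and $m$ members of a complete set are nonzero on $S$, then each has rank $\delta$ on $S$, and $\dim S=m\delta$.
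\item The radical $J$ of $\Lambda$ consists of the elements that kill all composition factors of $V$. The quotient $\Lambda/J$ is a product of full matrix algebras over finite fields.
\item If $e$ is an idempotent and $S$ is simple, then $eS$ is zero or a simple $e\Lambda e$-module.
\end{enumerate}

\subsection{Subroutines}\label{sec:tools}

The algorithms below are deterministic. Over a finite extension of $\F$, their running times are multiplied by a polynomial in the degree of the extension.
\begin{enumerate}[label=(T\arabic*),itemsep=0em]
\item For matrices of size $s$, one can compute kernels, images, inverses, solutions of linear systems and maximal independent sets of columns in $O(s^\omega)$ time \cite{BH,IMH}.
\item For an algebra of $s\times s$ matrices given by a basis, one can compute the radical and a complete set in $s^{O(1)}$ time \cite{Ronyai,CIK}. If the algebra is local, one also obtains a subfield complementary to the radical: lift a generator of the residue field and take a high Frobenius power of it.
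\item The primary rational canonical form of an $s\times s$ matrix, with a transformation matrix, can be computed in $O(s^\omega)$ time. For this, compute the Frobenius form with a transformation \cite{Storjohann}, factor the invariant factors in $s^{2+o(1)}$ time \cite{Shoup}, and apply the Chinese remainder theorem. Logarithmic factors are absorbed by our choice of $\omega$.
\end{enumerate}

\section{Computing stabilizers via subquotients}\label{sec:stab}

In \S\ref{sec:inst} we formulate the stabilizer problem. In \S\ref{sec:sub} we show how to pass to a subquotient and back. In \S\ref{sec:base} we treat the instances that cannot be cut further. The recursion is given in \S\ref{sec:alg} and analyzed in \S\ref{sec:time}.

\subsection{Block algebras and instances}\label{sec:inst}

Here $F$ denotes a finite extension of $\F$.

\begin{definition}
A \textbf{block algebra} on an $F$-space $V$ is a subalgebra $\Lambda\subseteq\End(V)$ together with a complete set $(e_a)$ and a chain of submodules from $0$ to $V$. The spaces $V_a=e_aV$ are the \textbf{blocks}. The chain is the \textbf{flag}, and its successive quotients are the \textbf{layers}. We store a basis of each block adapted to the flag. For each pair $a,b$ we store a \textbf{table}: a basis of $\Lambda_{ab}=e_a\Lambda e_b$, written as $\dim V_a\times\dim V_b$ matrices.
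\end{definition}

\begin{definition}
An \textbf{instance} $(\Lambda,V,W)$ is a block algebra together with a subspace $W\subseteq V$. Its \textbf{size} is $\dim V$. Let $\Lambda_W=\{\lambda\in\Lambda:\lambda W\subseteq W\}$, and let $(\eps_x)$ be a complete set for $\Lambda_W$. The \textbf{width} and \textbf{height} of the instance are
\[k=\max_x\dim\eps_xV,\qquad \mu=\max_x\ \max_{\text{layers }L}\dim\eps_xL .\]
A \textbf{solution} is a unit $g\in\Lambda$ and a partition of the blocks into groups $G$ such that the elements $ge_Gg^{-1}$, where $e_G=\sum_{a\in G}e_a$, form a complete set for $\Lambda_W$.
\end{definition}

By (A1), solutions exist, and $k$ and $\mu$ do not depend on the choice of $(\eps_x)$. The $\eps_x$ appear only in the analysis.

\begin{example}\label{ex:pres}
Let $A$ be a presentation with $r$ rows and $c$ columns. The graded pairs form an algebra $\Lambda$ on $V=\F^r\oplus\F^c$, whose blocks are the coordinate lines. Linear extensions of the orders on the row grades and on the column grades give a flag. Each layer is spanned by the rows of one grade or by the columns of one grade. For $W=\{(Av,v):v\in\F^c\}$, the algebra $\Lambda_W$ consists of the graded pairs with $Q_0A=AQ_1$. It is the endomorphism algebra of the presentation.
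\end{example}

The aim of this section is the following theorem.

\begin{theorem}\label{thm:stab}
An instance over $\F$ of size $n\ge2$, width $k$ and height $\mu$ can be solved deterministically in time $\mu^{O(1)}(n^\omega+n^2k^{2\omega-2}\log n)$, without knowledge of $k$ or $\mu$.
\end{theorem}

\begin{framed}
\begin{setup}\label{setup}
In the rest of \S\ref{sec:stab}, $O^*(\cdot)$ hides a factor polynomial in the height $\mu_0$ of the original input. Every instance that we create will have height at most $\mu_0$, over a field of degree at most $\mu_0$ over $\F$. For the instance at hand, $s$, $k$ and $\mu$ denote its size, width and height, and $f(s)=s^\omega+s^2k^{2\omega-2}$.
\end{setup}
\end{framed}

We will often need to \textbf{align} blocks of dimension $\mu_0^{O(1)}$. Since $\Lambda_{aa}$ is local, $e_a$ and $e_b$ are equivalent exactly when the product of some basis element of $\Lambda_{ab}$ with some basis element of $\Lambda_{ba}$ is invertible. So in $O^*(s^2)$ time we can sort such blocks into equivalence classes, and change their bases so that $\Lambda_{ab}$ contains the identity matrix whenever $e_a$ and $e_b$ are equivalent. A class of $m$ blocks then spans $V_a\otimes F^m$, and the corresponding corner of $\Lambda$ is $\Lambda_{aa}\otimes\Mat_m(F)$.

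\subsection{Passing to a subquotient}\label{sec:sub}

Fix an instance $(\Lambda,V,W)$. Let $\Gamma$ be a block algebra with the same flag and with $\Lambda_W\subseteq\Gamma\subseteq\Lambda$. Let $N\subseteq Y\subseteq N'$ be subspaces of $V$ such that $N$ and $N'$ are $\Gamma$-stable and $Y$ is $\Lambda_W$-stable. The \textbf{induced instance} consists of the image of $\Gamma$ in $\End(N'/N)$, the nonzero images of its idempotents, the induced flag, and the subspace $Y/N$. These idempotents are primitive, since a nonzero quotient of a local algebra is local.

\begin{lemma}\label{lem:bounds}
\begin{enumerate}[label=(\roman*),itemsep=0em]
\item A primitive idempotent of $\Gamma$ has rank at most $k$ on $V$, and at most $\mu$ on each layer.
\item Each $\Gamma$-composition factor $S$ of $V$ has degree at most $\mu$, and $\dim\eps_xS\le\mu$ for all $x$.
\item The induced instance has width at most $k$ and height at most $\mu$.
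\end{enumerate}
\end{lemma}

\begin{proof}
For (i), refine $(\eps_x)$ to a complete set for $\Gamma$ and use (A1). For (ii), $S$ is isomorphic to a subquotient of a layer, so $\dim\eps_xS\le\mu$. Some $\eps_xS$ is nonzero, and it is a vector space over $\End_\Gamma(S)$. For (iii), the images of the $\eps_x$ stabilize $Y/N$, and they can be refined to a complete set for its stabilizer. The new layers are subquotients of the old ones.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $\pi:\Gamma\to\Gamma'$ be a surjection of algebras, and let $e$ be the sum of the $e_a$ with $\pi(e_a)\ne0$. Suppose that a unit $g'\in\Gamma'$ and a partition of these indices give a complete set $\bigl(g'\pi(e_G)g'^{-1}\bigr)$ for a subalgebra $B\subseteq\Gamma'$. Take any $g_0\in e\Gamma e$ with $\pi(g_0)=g'$. Then $g=g_0+1-e$ is a unit. If every other index is made a group by itself, then $(ge_Gg^{-1})$ is a complete set for $\pi^{-1}(B)$.
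\end{lemma}

\begin{proof}
Let $I$ be the kernel of $\pi$ on $e\Gamma e$. If $I$ were not contained in the radical, its image in the semisimple quotient would contain a simple factor, and hence the image of some $e_a$ occurring in $e$. Then $e_aIe_a$ would contain a unit of $\Gamma_{aa}$, so $e_a\in I$, which is false. Thus $I$ is nilpotent, and $g_0$ is a unit of $e\Gamma e$.

For a group $G$ of the given partition, the corner of $\pi^{-1}(B)$ at $ge_Gg^{-1}$ maps onto a local corner of $B$ with kernel inside $I$. So it is local. For any other index $a$ we have $ge_ag^{-1}=e_a$, and the corner is the local algebra $\Gamma_{aa}\subseteq\ker\pi$.
\end{proof}

\begin{proposition}\label{prop:impose}
The induced instance can be built in $O^*(f(s))$ time. From a solution of it, one obtains in $O^*(f(s))$ time a solution $(g,\{G\})$ of $(\Gamma,V,Y)$, and the block algebra $\Gamma_Y$ with idempotents $ge_Gg^{-1}$.
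\end{proposition}

\begin{proof}
Write $k_a=\dim V_a$, so $k_a\le k$ by Lemma \ref{lem:bounds}. The table of $\Gamma_{ab}$ has at most $k_ak_b$ vectors of length $k_ak_b$. Changing the bases of $V_a$ and $V_b$ in this table, or doing linear algebra on it, costs $O(k_ak_bk^\omega+(k_ak_b)^\omega)$ field operations. Over all pairs this sums to $O(s^2k^{2\omega-2})$.

A submodule is the sum of its intersections with the blocks. So we choose bases of the spaces $e_aN'/e_aN$ adapted to the induced flag, at cost $O(k_a^{\omega+1})$ each, and then transform and reduce the tables. This builds the induced instance.

The algebra $\Gamma_Y$ is the preimage of the stabilizer of $Y/N$. Hence Lemma \ref{lem:lift} applies, and $g_0$ is found by solving one linear system in each table.

Now apply $g$ to the basis of $V$. Since $g^{-1}\Gamma g=\Gamma$, the tables and the flag of $\Gamma$ are the same in the new basis. The new blocks are unions of old ones, and they have dimension at most $k$ because $\Lambda_W\subseteq\Gamma_Y$. The space $Y$ is the sum of its intersections $Y_G$ with them. The table of $\Gamma_Y$ for groups $G,G'$ is cut out of $\bigoplus_{a\in G,\,b\in G'}\Gamma_{ab}$ by the linear condition $\lambda Y_{G'}\subseteq Y_G$. This costs $O(s^2k^{2\omega-2})$ again. All remaining work is covered by (T1).
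\end{proof}

We call this operation \textbf{imposing $Y$ on $N'/N$}. Every $Y$ that we impose is built from $W$ and from submodules by sums and intersections, so it is $\Lambda_W$-stable. Once $W$ itself has been imposed, the current algebra is $\Lambda_W$. The product of the units found along the way, with the composite partition, is then a solution.

\begin{lemma}\label{lem:series}
A composition series of $V$, or of a subquotient of $V$, can be computed in $O^*(f(s))$ time.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:impose} it suffices to treat $V$, and we refine each layer $L$ separately. The tables of all the layers are extracted from those of $V$ in $O^*(s^2k)$ time. The blocks of $L$ have dimension at most $\mu$. So alignment and (T2) give all the spaces $J_{ba}=e_bJe_a$, where $J$ is the radical of the algebra $\Delta$ induced on $L$.

Start with $U=0$, and for each $a$ maintain
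\[T_a=\bigcap_b\{v\in e_aL: J_{ba}v\subseteq e_bU\}.\]
Then $(\bigoplus_aT_a)/U$ is the socle of $L/U$. While $U\ne L$, choose $v\in T_a\setminus U$ for some $a$, and replace $U$ by $U+\Delta v$. The new factor is a nonzero quotient of the simple module $\Delta e_a/Je_a$, so it is simple.

The spaces $e_bU$ change at most $\dim L$ times in total. Each change alters one term of each intersection. If the partial intersections are kept in balanced binary trees, the total cost is $O^*((\dim L)^2\log 2s)$. The sum over all layers is $O^*(s^\omega)$.
\end{proof}

\begin{definition}
A \textbf{graph instance} is an instance together with a submodule $R$ such that $V=R\oplus W$ as vector spaces. We write $C=V/R$, $r=\dim R$ and $c=\dim C$. The \textbf{area} of the instance is $rc$.
\end{definition}

In Example \ref{ex:pres}, $R$ and $C$ are spanned by the rows and by the columns. If $rc=0$ there is nothing to solve. Transposing all matrices turns a graph instance into a graph instance on $V^*$, with submodule $R^\perp$ and subspace $W^\perp$. This \textbf{dual} has the same width and height, its solutions correspond to those of the original, and $r$ and $c$ are exchanged.

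Suppose that we have chains of submodules $0=R_0\subseteq\dots\subseteq R_p=R$ and $0=C_0\subseteq\dots\subseteq C_q=C$. Let $W_j\subseteq W$ be the subspace that maps onto $C_j$. To \textbf{process the $p\times q$ grid} means to run through $i=p,\dots,1$, and for each $i$ through $j=1,\dots,q$, and at the cell $(i,j)$ to
\begin{equation}\label{eq:cell}
\text{impose }\ R_{i-1}+W_j\ \text{ on }\ (R_i+W_j)/(R_{i-1}+W_{j-1}).
\end{equation}
The spaces $R_i+W_0$ and $R_p+W_j$ are stable from the start. Hence each of $R_{i-1}+W_{j-1}$, $R_i+W_{j-1}$ and $R_i+W_j$ is either stable from the start or imposed at an earlier cell. So \eqref{eq:cell} is a graph instance, with submodule $R_i/R_{i-1}$ and quotient $C_j/C_{j-1}$. The last cell imposes $W$, and the areas of the cells add up to $rc$.

\subsection{Instances that cannot be cut}\label{sec:base}

\begin{definition}
An instance is \textbf{isotypic of degree $\delta$} if $\Lambda=\End_K(S)$ acts diagonally on $V=S^t$, where $K$ is a field of degree $\delta$ over $F$, $S$ is a $K$-space and $t\le\delta$. The blocks come from a $K$-basis of $S$, and the layers are the $t$ copies of $S$.
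\end{definition}

To solve an isotypic instance it is enough to find the images in $S$ of a complete set for $\Lambda_W$. The unit $g$ is then obtained by choosing a $K$-basis in each image.

In the next lemma we extend the field for a single subproblem and then return to $F$. The return is an effective form of the Noether--Deuring argument.

\begin{lemma}\label{lem:descent}
An isotypic instance of degree $\delta\ge2$ reduces, in $O^*(s^\omega)$ time, to one instance over $K$ of size $s$, height at most $\mu/\delta$ and width at most $\mu^2$.
\end{lemma}

\begin{proof}
Tensor products are over $F$. The Frobenius conjugates give an explicit isomorphism $K\otimes K\cong K^\delta$. Hence $\Lambda\otimes K$ is a product of $\delta$ full matrix algebras over $K$, and $S\otimes K=\bigoplus_\sigma S_\sigma$ is the sum of their simple modules. The new instance is $(\Lambda\otimes K,V\otimes K,W\otimes K)$, with the diagonal matrix units as idempotents and the copies of the $S_\sigma$ as layers. The idempotent $\eps_x\otimes1$ stabilizes $W\otimes K$, and its $K$-rank on $S_\sigma$ is $(\dim_F\eps_xS)/\delta\le\mu/\delta$. So the height is at most $\mu/\delta$, and the width is at most $t\mu\le\mu^2$.

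A solution gives a decomposition $S\otimes K=\bigoplus_\alpha Y_\alpha$ with $\dim_FY_\alpha\le\delta\mu$. Now forget the action of the second tensor factor. Then $S\otimes K=S^\delta$ and $W\otimes K=W^\delta$. Let $\Gamma=\Mat_\delta(\Lambda_W)$ be the algebra of $K$-linear maps of $S^\delta$ whose diagonal action preserves $W^\delta$. The projections onto the $Y_\alpha$ lie in $\Gamma$. Therefore each table of $\Gamma$ is the solution space of a linear system of size $\mu^{O(1)}$. We refine these projections by (T2) to a complete set $(e_\alpha)$ for $\Gamma$, and align the blocks.

Let $\eps\in\Gamma$ be the projection onto the first copy of $S$, so that $\eps\Gamma\eps=\Lambda_W$. Compute its image in $\Gamma/J=\prod_i\Mat_{m_i}(K_i)$. In each factor choose a maximal independent set of columns of this image. Let $e$ be the sum of the $e_\alpha$ that index the chosen columns.

Left multiplication by $\eps$ is a map $e\Gamma\to\eps\Gamma$ of projective right modules. It is bijective modulo the radical, and so it is bijective. Its inverse is left multiplication by some $\eta\in e\Gamma\eps$, with $\eps e\eta=\eps$ and $\eta\eps e=e$. Hence the elements $\eps e_\alpha\eta$, for the chosen $\alpha$, form a complete set for $\Lambda_W$. Their images are the spaces $\eps e_\alpha S^\delta$, which one matrix product provides.
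\end{proof}

\begin{lemma}\label{lem:simple}
A graph instance in which $R$ and $C$ are simple can be solved in $O^*(s^\omega)$ time, plus the time for at most one isotypic instance. That instance has some degree $\delta\ge 2$, height at most $\mu$, and size $s'$ with $s'^2\le\delta^3rc$.
\end{lemma}

\begin{proof}
We first remove the radical. The blocks have dimension at most $2\mu$. They form one class if $R\cong C$, and two classes otherwise. Align them, and use (T2) to choose subfields $K$ and $K'$ complementary to the radicals of the local corners that belong to $R$ and to $C$. We take $K=K'$ if $R\cong C$. These fields and the matrix units span a semisimple subalgebra $\Lambda_0$, which contains all $e_a$ and satisfies $\Lambda=\Lambda_0\oplus J$. Working inside one block of each class, we identify $V$, as a $\Lambda_0$-module, with
\[R\oplus C=(K\otimes F^m)\oplus(K'\otimes F^{m'}).\]
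Then $W$ is the graph of an $F$-linear map $z:C\to R$.

By (A3), $J$ lies in $\Hom_F(C,R)=H\otimes\Mat_{m\times m'}(F)$, where $H=\Hom_F(K',K)$. It is stable under multiplication by $\Lambda_0$ on either side. So $J=H_0\otimes\Mat_{m\times m'}(F)$ for a $K\otimes K'$-submodule $H_0$ of $H$. As $K\otimes K'$ is semisimple, a small linear system gives a complementary submodule $H_1$.

Write $z=z_0+z_1$ accordingly. The unit $1-z_0\in\Lambda$ carries $W$ to the graph of $z_1$, so we may assume $z=z_1$. An element $\lambda+j$, with $\lambda\in\Lambda_0$ and $j\in J$, stabilizes $W$ if and only if $j=z\lambda-\lambda z$. The right side lies in $H_1\otimes\Mat_{m\times m'}(F)$, so this forces $j=0$. Hence we may replace $\Lambda$ by $\Lambda_0$ without changing $\Lambda_W$.

Let $\delta$ and $\delta'$ be the degrees of $K$ and $K'$. After dualizing, we may assume $\delta\ge\delta'$.

\emph{Case 1: $\delta=1$.} If $R\not\cong C$, bring $z$ to rank normal form by (T1). If $R\cong C$, then $\Lambda_0=\Mat_m(F)$ acts on $z$ by similarity, and we use (T3). In both cases the diagonal blocks of the normal form are indecomposable, so we have a solution.

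\emph{Case 2: $\delta\ge2$ and $R\cong C$.} The instance is now isotypic with $t=2$, and $s'^2=4rc$.

\emph{Case 3: $\delta\ge2$ and $R\not\cong C$.} Here $\Lambda_0=\End_K(R)\times\End_{K'}(C)$. Let $S$ be the $K$-span of $z(C)$, let $y$ generate $K'$ over $F$, and define
\[\theta:C\to S^{\delta'},\qquad \theta(v)=\bigl(z(v),z(yv),\dots,z(y^{\delta'-1}v)\bigr).\]
The kernel of $\theta$ is a $K'$-subspace killed by $z$. This kernel and a $K$-complement of $S$ in $R$ split off as sums of lines. So we may assume that $S=R$ and that $\theta$ is injective.

If $\lambda z=z\lambda'$ with $(\lambda,\lambda')\in\Lambda_0$, then $\lambda\theta=\theta\lambda'$, so $\lambda$ preserves $\theta(C)$. Conversely, let $\lambda\in\End_K(S)$ preserve $\theta(C)$, and define $\lambda'$ by $\theta\lambda'=\lambda\theta$. The vector $\theta(yv)$ arises from $\theta(v)$ by applying a companion matrix over $F$ to the $\delta'$ coordinates, and this operation commutes with $\lambda$. Thus $\lambda'$ is $K'$-linear, and the first coordinate gives $z\lambda'=\lambda z$.

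So $(\lambda,\lambda')\mapsto\lambda$ identifies $\Lambda_W$ with the stabilizer in the isotypic instance $(\End_K(S),S^{\delta'},\theta(C))$. In particular that instance has height at most $\mu$. A solution $S=\bigoplus S_\alpha$ of it gives the decomposition $C=\bigoplus\theta^{-1}(S_\alpha^{\delta'})$, and bases of these spaces solve our instance. Finally $\dim_FS\le\min(r,\delta c)$, so $s'^2\le\delta^2\cdot r\cdot\delta c$.
\end{proof}

\subsection{The recursion}\label{sec:alg}

We would like to cut the longer side of a graph instance near its middle. A large composition factor prevents this. The next lemma shrinks such a factor when the other side is short.

\begin{lemma}\label{lem:trim}
Suppose that $R$ has a composition factor $S$ of degree $\delta$ with $\dim S=m\delta>r/2$ and $m\ge2\delta c>0$. Then the instance reduces, in $O^*(f(s))$ time, to a graph instance with dimensions $r'$ and $c$, where $c\le r'\le 3r/4$. Its width and height are no larger.
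\end{lemma}

\begin{proof}
The factor $S$ occurs only once in $R$. It does not occur in $C$, because $\dim S>c$. By (A2), the $m$ blocks that belong to $S$ therefore have dimension $\delta\le\mu$ and lie in $R$. Align them, so that they span $F^\delta\otimes F^m$.

The projection of $W$ to this space is spanned by $c$ tensors. So it lies in $F^\delta\otimes T$ for a subspace $T\subseteq F^m$ of dimension $\delta c$. The matrices in $1\otimes\mathrm{GL}_m(F)$, extended by the identity, are units of $\Lambda$. After applying one of them, $W$ has no component in $m-\delta c$ of these blocks.

The idempotents of those blocks now lie in $\Lambda_W$, and each becomes a group by itself. Let $e$ be the sum of the other idempotents. It remains to solve $(e\Lambda e,eV,W)$, whose stabilizer is $e\Lambda_We$. We have $r'\ge\delta^2c\ge c$ and $r'\le r-m\delta/2\le 3r/4$.
\end{proof}

In the following three algorithms, composition series come from Lemma \ref{lem:series}. Instances of size zero and cells of area zero are skipped. The instance over $K$ in Lemma \ref{lem:descent} is solved by {\sc Stabilize}.

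\medskip\noindent
{\bf Algorithm} {\sc Graph}$(\Lambda,V,R,W)$
\begin{itemize}[itemsep=0em]
\item Step 1. Dualize if necessary, so that $r\ge c$. If all composition factors of $R$ have dimension at most $r/2$, choose a submodule $R_1$ with $r/4\le\dim R_1\le3r/4$. Process the $2\times1$ grid with {\sc Graph}, and stop.
\item Step 2. If Lemma \ref{lem:trim} applies, solve the smaller instance with {\sc Graph}, and stop.
\item Step 3. Call {\sc Peel}$(\Lambda,V,R,W)$.
\end{itemize}

\noindent
{\bf Algorithm} {\sc Peel}$(\Lambda,V,R,W)$
\begin{itemize}[itemsep=0em]
\item Step 1. If $R$ and $C$ are simple, apply Lemmas \ref{lem:simple} and \ref{lem:descent}, and stop.
\item Step 2. Choose submodules $R_1\subset R_2$ of $R$ such that $R_2/R_1$ is simple and both $R_1$ and $R/R_2$ have dimension at most $r/2$. Choose $C_1\subset C_2$ in $C$ in the same way.
\item Step 3. Process the $3\times3$ grid, using {\sc Peel} for the central cell and {\sc Graph} for the other eight.
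\end{itemize}

\noindent
{\bf Algorithm} {\sc Stabilize}$(\Lambda,V,W)$
\begin{itemize}[itemsep=0em]
\item Step 1. If $V$ is simple, align the blocks. The instance is then isotypic with $t=1$. If $\delta=1$, extend a basis of $W$ to one of $V$; otherwise apply Lemma \ref{lem:descent}. Stop.
\item Step 2. Choose submodules $U_1\subset U_2$ such that $U_2/U_1$ is simple and both $U_1$ and $V/U_2$ have dimension at most $s/2$. Using {\sc Stabilize}, impose $(W\cap U_2)+U_1$ on $U_2/U_1$, then $W\cap U_1$ on $U_1$, and then $W+U_2$ on $V/U_2$.
\item Step 3. Using {\sc Graph}, impose $W\cap U_2$ on $((W\cap U_2)+U_1)/(W\cap U_1)$, and then $W$ on $(W+U_2)/(W\cap U_2)$. The submodules $R$ are the images of $U_1$ and of $U_2$.
\end{itemize}

By \S\ref{sec:sub}, \S\ref{sec:base} and Lemma \ref{lem:trim}, each algorithm returns a solution if it terminates.

\subsection{Time complexity}\label{sec:time}

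The two sides of the central cell in {\sc Peel} are simple when they are chosen. They need not be simple when the cell is reached, because the earlier cells shrink the algebra. So {\sc Peel} calls itself in a chain of \textbf{rounds}, and the size may drop very little from one round to the next. The following lemma shows that the length of this chain is bounded independently of the size.

\begin{lemma}\label{lem:rounds}
A call of {\sc Peel} on an instance of height $\mu$ has $O(\mu^2)$ rounds.
\end{lemma}

\begin{proof}
Let $\Lambda^t,R^t,C^t$ belong to round $t$, for $t=1,\dots,T$. The chain is finite because the size strictly decreases. For $t<T$, the spaces $R^{t+1}$ and $C^{t+1}$ are composition factors of $R^t$ and $C^t$ over $\Lambda^t$.

Fix a complete set $(\eps_x)$ for the stabilizer in round $1$. These idempotents preserve every subspace that is imposed, so they induce elements of every $\Lambda^t$. Put
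\[d_t(x)=\dim\eps_xR^t+\dim\eps_xC^t .\]
Say that $x$ is \emph{cut} in round $t<T$ if $d_{t+1}(x)<d_t(x)$. In each such round some $x$ is cut. By Lemma \ref{lem:bounds}(ii) we have $d_2(x)\le2\mu$. Hence each $x$ is cut in at most $2\mu+1$ rounds.

Let $\eps^{(t)}$ be the sum of the $\eps_x$ with $x$ not cut in round $t$. We claim that $\eps^{(t)}$ is nonzero on at most one factor of a $\Lambda^{t+1}$-composition series of $R^{t+1}$, and likewise for $C^{t+1}$.

Write $\eps=\eps^{(t)}$, and use the notation of the grid in round $t$. Then $\eps R_1=0$, $\eps W_1=0$ and $\eps R_2=\eps R$. The cells before the central one impose $R_2+W_j$ for $j=1,2,3$, and $R_1+W_1$. Any $\lambda\in\eps\Lambda^t\eps$ kills $R_1+W_1$, and it satisfies
\[\lambda(R_2+W_j)\subseteq\eps(R+W_j)=\eps(R_2+W_j)\subseteq R_2+W_j .\]
So the corner $\eps\Lambda^t\eps$ is unchanged when the central cell is reached. By (A4), $\eps R^{t+1}$ is zero or simple over this corner, and hence over $\eps\Lambda^{t+1}\eps$. Multiplication by $\eps$ is exact, so the claim follows for $R^{t+1}$. The same argument applies to $C^{t+1}$.

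Call round $t+1<T$ a \emph{row switch} if $\eps^{(t)}R^{t+2}=0$, and a \emph{column switch} if $\eps^{(t)}C^{t+2}=0$. Choose $x$ with $\eps_xR^T\ne0$. If round $t+1$ is a row switch, then this $x$ is cut in round $t$. So there are at most $2\mu+1$ row switches, and similarly at most $2\mu+1$ column switches.

If round $t+1<T$ is not a switch, the claim shows that $\eps^{(t)}$ kills all factors of $R^{t+1}$ and $C^{t+1}$ other than $R^{t+2}$ and $C^{t+2}$. Then every $x$ that is cut in round $t+1$ was also cut in round $t$.

Divide the rounds $1,\dots,T-1$ into at most $4\mu+3$ runs, starting a new run at each switch. An $x$ that is cut in the last round of a run is cut in all rounds of that run. Therefore $T-1\le(4\mu+3)(2\mu+1)$.
\end{proof}

We charge all rounds of {\sc Peel} to the call of {\sc Graph} that started them. From now on a \textbf{call} means a call of {\sc Graph} or of {\sc Stabilize}. By the preceding results, a call of size $s$ costs $O^*(f(s))$, apart from the calls that it makes.

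\begin{lemma}\label{lem:count}
Run {\sc Stabilize} on an instance of size $n$ and height at most $\mu$, and consider only the calls made over the same field. Their sizes satisfy
\[\sum s^\omega=O(\mu^5n^\omega),\qquad\sum s^2=O(\mu^4n^2\log 2n).\]
The isotypic instances that they pass to Lemma \ref{lem:descent} have sizes $s_i$ and degrees $\delta_i$ with $\sum_i s_i^2/\delta_i^3\le2n^2$.
\end{lemma}

\begin{proof}
First consider the tree of calls below one call of {\sc Graph}, of size $s_0$. Each child has at most $3/4$ of the area of its parent. The areas of the children, together with the area of the last round of {\sc Peel} if there is one, add up to at most the area of the parent. So the calls at depth $j$ have total area at most $s_0^2$, and each has area at most $(3/4)^js_0^2$.

Call a node \emph{balanced} if $\max(r,c)\le4\mu^2\min(r,c)$. A balanced node has $s^2\le16\mu^2rc$. Since $2<\omega\le3$, summing over the depths gives
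\[\sum_{\text{balanced}}s^\omega=O(\mu^3s_0^\omega),\qquad\sum_{\text{balanced}}s^2=O(\mu^2s_0^2\log 2s_0).\]

A node that reaches Step 3 has $r<2m\delta<4\delta^2c$, so it is balanced. An unbalanced node thus stops in Step 1 or Step 2. Its children have the same $c$, and their dimensions $r'$ satisfy $c\le r'\le3r/4$ and $\sum r'\le r$. Consequently, in a maximal subtree of unbalanced nodes, each of $\sum s^\omega$ and $\sum s^2$ is at most a constant times the term at the root.

Such a root is either the initial call or a child of a balanced node. By Lemma \ref{lem:rounds}, a balanced node has $O(\mu^2)$ children, none larger than itself. Hence the sums over the whole tree are $O(\mu^5s_0^\omega)$ and $O(\mu^4s_0^2\log 2s_0)$.

Now consider the calls of {\sc Stabilize}. Those with simple $V$ have total size at most $n$. The others at depth $j$ have total size at most $n$, and each has size at most $n/2^j$. For these others, therefore, $\sum s^2\le2n^2$ and $\sum s^\omega\le2n^\omega$. Each of them starts at most two trees of {\sc Graph} calls, of size at most $s$ and area at most $s^2/4$. This gives the two sums.

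It also shows that the instances treated by Lemma \ref{lem:simple} have total area at most $n^2$. So they contribute at most $n^2$ to $\sum s_i^2/\delta_i^3$. The calls of {\sc Stabilize} with simple $V$ contribute at most $n^2$ more.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Run {\sc Stabilize}. A field extension of degree $\delta$ divides the height by at least $\delta$, and no other step increases the height. So the algorithm terminates, and every field that occurs has degree at most $\mu$ over $\F$, as announced in Setup \ref{setup}. By Lemma \ref{lem:count}, the calls over $\F$ cost $O^*(n^\omega+n^2k^{2\omega-2}\log n)$.

A call over a proper extension has width at most $\mu^2$, so it costs $O^*(s^\omega)$. It remains to bound $\sum s^\omega$ over all calls. Let $c_0$ be the constant in the first bound of Lemma \ref{lem:count}. We show by induction on $\mu$, over any ground field, that this sum is at most $2c_0\mu^8n^\omega$.

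If $\mu=1$, no extension occurs. Otherwise the extensions produce instances of size $s_i$ and height at most $\mu/\delta_i$, where $\delta_i\ge2$. We have
\[\sum_i\Bigl(\frac{\mu}{\delta_i}\Bigr)^8s_i^\omega=\mu^8\sum_i\delta_i^{3\omega/2-8}\Bigl(\frac{s_i^2}{\delta_i^3}\Bigr)^{\omega/2}\le\mu^8\,2^{-7/2}(2n^2)^{\omega/2}\le\tfrac14\mu^8n^\omega .\]
The whole sum is therefore at most $c_0\mu^5n^\omega+\frac12c_0\mu^8n^\omega\le2c_0\mu^8n^\omega$.
\end{proof}

\section{Computing summands and detecting interval decomposability}

We now apply Theorem \ref{thm:stab} to modules given by a presentation (\S\ref{sec:main}) and to modules given by their structure maps (\S\ref{sec:thick}).

\subsection{Modules with small summands}\label{sec:main}

\begin{problem}\label{prob:dec}
Given a presentation $A$ of a $P$-module $M$, compute an invertible graded pair $(Q_0,Q_1)$ and the matrix $D=Q_0^{-1}AQ_1$ with the following property. Up to reordering rows and columns, $D$ is block diagonal, and each diagonal block is either trivial or the minimal presentation of an indecomposable summand of $M$.
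\end{problem}

\begin{theorem}\label{thm:main}
Let $P$ be any poset. If $A$ has size $n\ge 2$ and $M$ is $(k,\mu)$-bounded, then Problem \ref{prob:dec} can be solved deterministically in time
\[\mu^{O(1)}\bigl(n^\omega+n^2k^{2\omega-2}\log n\bigr).\]
The algorithm is not given $k$ or $\mu$, and the constants do not depend on $P$.
\end{theorem}

\begin{proof}
Build the instance of Example \ref{ex:pres}, in $O(n^2)$ time. By \S\ref{sec:pres}, $A$ is isomorphic to a direct sum of trivial presentations and of the minimal presentations of the indecomposable summands of $M$. These are indecomposable as morphisms, so the projections onto them form a complete set for $\Lambda_W$. Hence the instance has width at most $k$ and height at most $\mu$.

Theorem \ref{thm:stab} gives a solution with unit $g=(Q_0,Q_1)$. The coordinate projections $e_G$ are then endomorphisms of $D=Q_0^{-1}AQ_1$, so $D$ is block diagonal. By (A1), its diagonal blocks are isomorphic to the summands listed above.
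\end{proof}

\begin{proposition}\label{prop:lower}
Suppose that Problem \ref{prob:dec} can be solved in $O(n^\tau)$ time for $(2,1)$-bounded $\Z^2$-modules, where $\tau\ge2$. Then $n\times n$ matrices over $\F$ can be multiplied in $O(n^\tau)$ time.
\end{proposition}

\begin{proof}
Let $A$ be an invertible $n\times n$ matrix. Give row $i$ the grade $(i,n-i)$, and give every column the grade $(n,n)$. All column operations are graded, so $A$ is isomorphic to the identity matrix with these grades. Thus it presents a $(2,1)$-bounded module, and the output $D$ is a monomial matrix. The row grades are pairwise incomparable, so $Q_0$ is diagonal. Hence $A^{-1}=Q_1D^{-1}Q_0^{-1}$ is found in $O(n^2)$ further steps. Finally, $XY$ is the upper right block of the inverse of $\left(\begin{smallmatrix}I&X&0\\0&I&Y\\0&0&I\end{smallmatrix}\right)$.
\end{proof}

\begin{corollary}
Let $M$ and $M'$ be $(k,\mu)$-bounded $P$-modules with presentations $A$ and $A'$ of size at most $n$.
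\begin{enumerate}[label=(\roman*),itemsep=0em]
\item One can decide whether $M\cong M'$ within the time of Theorem \ref{thm:main}.
\item Let $P=\Z^2$. After preprocessing within that time, the generalized rank of $M$ over any finite interval, given by sorted lists of its $\ell$ minimal and maximal points, can be computed in $O(\ell nk^{\omega-1})$ time.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Decompose $A$ and $A'$, and discard the trivial blocks. The remaining blocks give a complete set for the endomorphism algebra of their direct sum. Its tables are found in $O(n^2k^{2\omega-2})$ time, as in Proposition \ref{prop:impose}. Compute a composition series by Lemma \ref{lem:series}. By (A2), two blocks are isomorphic exactly when their idempotents are nonzero on a common factor. Now compare the numbers of blocks from $A$ and from $A'$ in each class.

(ii) By \cite[Theorem 3.12]{DKM}, the generalized rank is the multiplicity of the full bar in the zigzag module along the boundary cap of the interval, which is a path of length $O(\ell)$. This multiplicity is additive. For a summand of size $k_j$, compute the zigzag and compose its maps to one linear relation $\rho$, in $O(\ell k_j^\omega)$ time. The multiplicity is $\dim\mathrm{dom}\,\rho-\dim\ker\rho$, as one checks on interval modules. Finally $\sum_jk_j^\omega\le nk^{\omega-1}$.
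\end{proof}

\subsection{Large summands and interval decomposability}\label{sec:thick}

The \textbf{thickness} of a quiver representation is its largest dimension at a vertex. A module over a finite poset has the same summands as the corresponding representation of the Hasse diagram.

\begin{problem}\label{prob:quiver}
Let $M$ be a representation of a quiver with $m$ arrows and no isolated vertices, given by matrices with at most $n$ rows and columns. Compute bases of the spaces $M_p$ in which $M$ is a direct sum of indecomposables.
\end{problem}

For a set $E$ of arrows, let $V_E$ be the sum of the spaces $M_p$ over the endpoints $p$ of arrows in $E$. The next algorithm receives a block algebra $\Gamma$ on $V_E$, with trivial flag, that preserves each $M_p$ and contains the image of $\End(M)$. It returns a unit and a partition that give a complete set for the subalgebra $\Gamma_E$ of elements commuting with the arrows in $E$. We start with all arrows and $\Gamma=\prod_p\End(M_p)$.

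\medskip\noindent
{\bf Algorithm} {\sc Arrows}$(E,\Gamma)$
\begin{itemize}[itemsep=0em]
\item Step 1. If $E$ is a single arrow $p\to q$, apply {\sc Stabilize} to its graph in $M_p\oplus M_q$, and stop. For a loop, use two copies of $M_p$.
\item Step 2. Split $E$ into halves $E_1$ and $E_2$. For $i=1,2$ in turn, call {\sc Arrows} on $E_i$ and the image of $\Gamma$ in $\End(V_{E_i})$, lift the answer by Lemma \ref{lem:lift}, and replace $\Gamma$ by $\Gamma_{E_i}$.
\end{itemize}

\begin{theorem}\label{thm:thick}
If all indecomposable summands of $M$ have thickness at most $w$, then {\sc Arrows} solves Problem \ref{prob:quiver} in time $w^{O(1)}(mn^\omega\log2m+m^\omega n^2)$. In $O(mn^\omega\log2m)$ time one can decide whether all indecomposable summands have thickness $1$ and, if so, solve Problem \ref{prob:quiver}.
\end{theorem}

\begin{proof}
Correctness follows from Lemma \ref{lem:lift}. Every algebra that occurs contains the image of $\End(M)$. So, by (A1), every block has dimension at most $w$ at each vertex. The instance in Step 1 has width at most $2w$, and it costs $w^{O(1)}n^\omega$ by Theorem \ref{thm:stab}.

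In Step 2 we proceed as in Proposition \ref{prop:impose}. Units are stored vertex by vertex, so products and changes of basis cost $O(|E|n^\omega)$. Tables are stored only for pairs of blocks that share a vertex. For a pair $a,b$, the number of coordinates in the table plus the number of commutation equations is at most
\[D_{ab}=\sum_p\dim e_aM_p\cdot\dim e_bM_p+\sum_{(p\to q)\in E}\dim e_aM_q\cdot\dim e_bM_p .\]
We have $D_{ab}\le3w^2|E|$ and $\sum_{a,b}D_{ab}\le3|E|n^2$. So restricting, lifting and updating the tables costs $\sum_{a,b}O(D_{ab}^\omega)=w^{O(1)}|E|^\omega n^2$. Summing over the recursion gives the first bound.

Now let $w=1$. Each table has at most one coordinate per vertex, and each equation involves at most two coordinates. We keep, for every table, a basis whose vectors have pairwise disjoint supports. The initial tables have this form. Deleting coordinates preserves it, and a vector is lifted by reading off one coefficient for each surviving basis vector. Blocks that are merged have no vertex in common, so merging preserves the form too.

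In terms of the coefficients of such a basis, each commutation equation has at most two unknowns. Join two unknowns if both occur with nonzero coefficients in one equation. Each connected component of this graph has a solution space of dimension at most one, which a graph search finds. The resulting basis again has disjoint supports. Thus a pair costs only $O(D_{ab})$, and the total is $O(mn^\omega\log2m)$.

For the decision problem, run this version. Reject if a block acquires dimension greater than $1$ at some vertex, or if the time bound is exceeded.
\end{proof}

\begin{corollary}\label{cor:interval}
Fix $d$. Let $P$ be a finite interval of $\Z^d$, and let $M$ be a $P$-module of pointwise dimension at most $n$, given by its maps along the edges of the Hasse diagram. In $O(|P|\,n^\omega\log^d 2|P|)$ time one can decide whether $M$ is interval decomposable and, if so, compute its barcode.
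\end{corollary}

\begin{proof}
The Hasse diagram has at most $d|P|$ edges. Apply the second part of Theorem \ref{thm:thick}. An indecomposable summand of thickness $1$ has a connected support $I$. It is an interval module if and only if $I$ is convex and its basis vectors can be rescaled so that every edge inside $I$ acts as $1$. A graph search tests the second condition.

Convexity fails exactly when some edge leaving $I$ ends at a point that lies below a point of $I$. This is a dominance problem on $O(|I|)$ points, which takes $O(|I|\log^d2|I|)$ time \cite{Bentley}. The supports have total size at most $|P|n$.
\end{proof}

\begin{remark}
Take a quiver with one vertex and a fixed number of loops. Theorem \ref{thm:thick} then decomposes any $n$-dimensional module over an algebra with that many generators in time $k^{O(1)}n^\omega$, where $k$ is the largest dimension of an indecomposable summand.
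\end{remark}

\section{Discussion}

The bound in Theorem \ref{thm:main} is governed by the largest summand, and it is not subcubic if one summand has linear size. For presentations of interval decomposable modules with large intervals, the cubic bound of \cite{DJK} is the better one. We have not optimized the power of $\mu$, and we have not implemented the algorithms.

We close with three questions.
\begin{enumerate*}[label=(\roman*)]
\item Can the small summands of an arbitrary module be split off in subcubic time, leaving the large ones undecomposed?
\item Can the factor $k^{2\omega-2}$ be lowered to $k^2$, which corresponds to the total size of the tables?
\item Can the term $m^\omega n^2$ in Theorem \ref{thm:thick} be reduced when $w\ge2$ and the quiver is a grid?
\end{enumerate*}

\end{document}
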